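\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\newcommand{\gxg}{G\times G}
\newcommand{\bU}{\mathbf U}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\ca}{\check\alpha}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\hgt}{ht}

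\begin{document}

\title[The toric correspondence in families]{The toric correspondence for families\\ of stable reductive varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Alexeev and Brion \cite{AB04} introduced stable reductive varieties in order to carry the moduli theory of stable toric varieties \cite{Al} over to a non-commutative reductive group $G$. Their main theorem is the ``toric correspondence''. It describes such a variety $X$, over an algebraically closed field of characteristic zero, by the stable toric variety $X^{\diag T}$ with its action of the Weyl group $W$. For a moduli problem one needs a correspondence between families. One would also like it to hold over $\bZ$, as the toric theory does.

We prove such a correspondence here. On the toric side, the action of $W$ is refined to a \emph{root structure}, a system of operators that lower weights. Over any reduced base, of any or mixed characteristic, families of stable reductive varieties are then equivalent to families of stable toric varieties with a root structure. Over an arbitrary base, the same holds for exactly those families whose fixed point varieties form a flat family. The refinement is needed even over $\mathbb C$. With the $W$-action alone, the correspondence is not surjective and does not preserve automorphism groups (Example \ref{ex:W}), so these two assertions of \cite{AB04} have to be amended.

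We then remove the flatness condition in two cases. For fibers that are $S_2$, or are degenerations of irreducible varieties, we classify all families over all Noetherian bases. For arbitrary fibers, we classify all families over Noetherian $\bQ$-schemes. This leaves certain reducible fibers over non-reduced bases with positive residue characteristic. We do not classify those families; we show that their toric data do not determine them (Example \ref{ex:p}).

The earlier results on families are in characteristic zero. Families with irreducible fibers over an integral base are locally pulled back from the Vinberg family, and multiplicity-free families over a curve are described after a base change (\cite{AB04}, Section 7). For irreducible reductive varieties, the moduli schemes of \cite{AB05} are affine spaces; see also \cite{ACF}. In arbitrary characteristic, reductive monoids are classified in \cite{Ri}. Integral models of affine embeddings are constructed in \cite{BS}, and compactifications of reductive group schemes in \cite{Li} and \cite{Na}.

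Our construction rests on the filtration of the algebra of functions on $G$ used by Vinberg \cite{Vi}. The description of orbits and the use of Iwahori's theorem are adapted from \cite{AB04}. Defining an action by formulas on the big cell, as we do in 5.1, is also the method of \cite{Li}.

\section{Main definitions and results}

We use \cite{Ja} as a general reference for reductive groups and their modules.

\begin{notation} (on groups).
Let $G$ be a split connected reductive group over $\bZ$. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$, and put $\bU=U^-\times U$. Let $N$ be the normalizer of $T$, and $W=N/T$. We denote by $\Lambda\supset\Lambda^+$ the weights and the dominant weights, and by $\Phi\supset\Pi$ the roots and the simple roots. We write $\mu\le\lambda$ if $\lambda-\mu\in\mathbb N\Pi$, and $\chi^+$ for the dominant weight in $W\chi$. Put $\hgt\chi=\sum_{\beta>0}\langle\chi,\check\beta\rangle$. The root subgroups $U_{\pm\beta}$ are parametrized by maps $x_{\pm\beta}$ that come from a homomorphism $SL_2\to G$. For $J\subseteq\Pi$, the standard opposite parabolic subgroups are $P_J=L_JU_J$ and $P_J^-=L_JU_J^-$. For a family $\tau=(\tau_\alpha)_{\alpha\in\Pi}$ and $\beta=\sum n_\alpha\alpha\ge0$, put $\tau^\beta=\prod\tau_\alpha^{n_\alpha}$.
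\end{notation}

\begin{notation} (on varieties and schemes).
Base schemes are Noetherian. A \emph{variety} is a reduced scheme of finite type over an algebraically closed field $k$ of any characteristic. An affine variety $X$ is \emph{seminormal} if every finite bijective morphism from a variety onto $X$, with trivial residue field extensions, is an isomorphism. By \cite{Sw}, this is equivalent to \emph{Swan's condition}: if $b^2=c^3$ in $k[X]$, then $b=a^3$ and $c=a^2$ for some $a$, necessarily unique. Actions of smooth groups lift to the seminormalization, since the latter commutes with smooth base change \cite{GT}.

We write $\gxg$-actions as two-sided actions $g_1xg_2$. A function $r$ has weight $(\chi,\psi)$ if $r(txt')=\chi(t)\psi(t')r(x)$, and we abbreviate $(\chi,\chi)$ to $\chi$. The fixed point scheme $X^{\diag T}$ has an action of $T$ by left multiplication and of $W$ through $\diag N$. We denote by $WT$ their semi-direct product.
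\end{notation}

\begin{definition}\label{def:srv}
A \emph{stable reductive variety} is a connected affine $\gxg$-variety $X$ such that:
\begin{enumerate}
\item $X$ is seminormal;
\item the scheme-theoretic stabilizers are smooth and connected;
\item there are finitely many orbits;
\item $\bU X^{\diag T}$ contains a dense subset of every orbit.
\end{enumerate}
For $G=T$, these are the \emph{stable toric varieties}. A \emph{family} over $S$ is a flat affine $S$-scheme of finite type with a $\gxg$-action, whose geometric fibers are such varieties.
\end{definition}

In characteristic zero, these varieties are those of \cite{AB04}.

\begin{definition}
A \emph{toric part} of a family $X\to S$ is a closed $WT$-stable subscheme $Y\subseteq X^{\diag T}$, flat over $S$, whose geometric fibers are the reduced fixed point sets $(X_{\bar s}^{\diag T})_{\rm red}$.
\end{definition}

\begin{definition}
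A \emph{root structure} on a commutative $\Lambda^+$-graded ring $F$ is a collection of additive maps $\ell_{\lambda\mu}:F_\lambda\to F_\mu$, for $\mu\le\lambda$ in $\Lambda^+$, such that
$$
\ell_{\lambda\lambda}={\rm id},\qquad \ell_{\mu\nu}\ell_{\lambda\mu}=\ell_{\lambda\nu},\qquad
\ell_{\lambda+\nu,\mu+\nu}(fg)=\ell_{\lambda\mu}(f)\,g\quad(f\in F_\lambda,\ g\in F_\nu).
$$
We then call $F$ a \emph{root algebra}. The definition applies to sheaves of algebras, and hence to families of stable toric varieties that are \emph{dominant}, that is, have all their weights in $\Lambda^+$.
\end{definition}

For any family $\pi:X\to S$ of stable reductive varieties, put $F=(\pi_*\cO_X)^{\bU}$. We will see that $Z=X//\bU=\Spec F$ is a family of dominant stable toric varieties. Our first main result is the toric correspondence in families.

\begin{main}\label{A}
Let $S$ be a Noetherian scheme.
\begin{enumerate}
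\item A family of stable reductive varieties over $S$ has at most one toric part. It has one if $S$ is reduced.
\item The assignment $X\mapsto X//\bU$ lifts to an equivalence, compatible with base change, from the groupoid of families that have a toric part to the groupoid of families of dominant stable toric varieties with a root structure.
\item The toric part is the spectrum of $\bigoplus_{\chi\in\Lambda}F_{\chi^+}e^\chi$, where $W$ permutes the symbols $e^\chi$ and
\begin{equation}\label{eq:L}
fe^\chi\cdot ge^\psi=\ell_{\chi^++\psi^+,\,(\chi+\psi)^+}(fg)\,e^{\chi+\psi}.
\end{equation}
\end{enumerate}
\end{main}

Next we consider families that need not have a toric part. For $\alpha\in\Pi$, call $\langle\lambda,\ca\rangle$ the \emph{$\alpha$-degree} of $f\in F_\lambda$. The elements of positive $\alpha$-degree span an ideal $I_\alpha$. Define an open subset of $Z$ by
$$
Z^\circ=Z-\bigcup_{\alpha\in\Pi}\big(V(I_\alpha)\cap\operatorname{Supp}I_\alpha\big).
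$$
Since $I_\alpha$ is a direct summand of $F$, this construction commutes with base change. Since the fibers are reduced, $Z^\circ$ is dense in each of them.

By Proposition \ref{local}, the map $X\to Z$ has a unique $\diag T$-fixed section $z$ over $Z^\circ$. Moreover, there are unique functions $\tau_\alpha,\tau'_\alpha$ of weight $-\alpha$ on $Z^\circ$ such that
\begin{equation}\label{eq:simple}
x_\alpha(s)\,z=z\,x_\alpha(\tau_\alpha s),\qquad z\,x_{-\alpha}(s)=x_{-\alpha}(\tau'_\alpha s)\,z .
\end{equation}
They satisfy
\begin{equation}\label{eq:rel}
\tau_\alpha^2=\tau_\alpha\tau'_\alpha=\tau_\alpha'^{\,2},\qquad
\langle\lambda,\ca\rangle(\tau_\alpha-\tau'_\alpha)f=0\quad\text{for all $f$ of weight $\lambda$}.
\end{equation}

\begin{definition}
A dominant stable toric variety $Z$ is \emph{Hartogs} if every function of dominant weight on $Z^\circ$ extends to $Z$. A stable reductive variety $X$ is Hartogs if $X//\bU$ is.
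\end{definition}

This holds if $X$ satisfies Serre's condition $S_2$, or is multiplicity-free with convex weight set (Lemma \ref{hartogs}). In particular, it holds for all fibers of a family over a connected base, as soon as one geometric fiber is irreducible.

\begin{main}\label{B}
Over any Noetherian scheme $S$, the assignment $X\mapsto(Z,\tau,\tau')$ is an equivalence from the groupoid of families of Hartogs stable reductive varieties to the groupoid of families $Z$ of Hartogs dominant stable toric varieties with functions $\tau_\alpha,\tau'_\alpha$ of weight $-\alpha$ on $Z^\circ$ that satisfy \eqref{eq:rel}. Such a family has a toric part if and only if $\tau=\tau'$. This is automatic if $2$ is not a zero divisor on $S$.
\end{main}

In characteristic zero, no condition on the fibers is needed. Let $V_\lambda$ be the simple $G_\bQ$-module with highest weight $\lambda$.

\begin{main}\label{C}
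Over any Noetherian $\bQ$-scheme, one has $\tau=\tau'$, and $X\mapsto(Z,\tau)$ is an equivalence from the groupoid of all families of stable reductive varieties to the groupoid of families $Z=\Spec F$ of dominant stable toric varieties with functions $\tau_\alpha$ of weight $-\alpha$ on $Z^\circ$ such that
\begin{equation}\label{eq:LR}
\tau^{\lambda+\mu-\nu}F_\lambda F_\mu\subseteq F_\nu\quad\text{whenever $V_\nu$ occurs in }V_\lambda\otimes V_\mu .
\end{equation}
\end{main}

\section{Root algebras}

\subsection{Good modules}

Modules over $\gxg$ are comodules over $\bZ[\gxg]$; they need not be flat. Highest weights refer to $B^-\times B$. A module $M$ is \emph{good} if $\Ext^1(\Delta,M)=0$ for every Weyl module $\Delta$. We use the following facts.

\begin{enumerate}
\item[(G1)] A non-zero module, even over $B^-\times B$, has non-zero $\bU$-invariants. For a $\gxg$-module, the weights $\xi$ of $M^{\bU}$ are pairs of dominant weights, and $M^{\bU}_\xi=\Hom(\Delta(\xi),M)$ (\cite{FvdK}, Propositions 19 and 21).
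\item[(G2)] Filter $M$ by its largest submodules whose weights have bounded height (the Grosshans filtration). Then $M$ is good if and only if the associated graded module is $\bigoplus_\xi M^{\bU}_\xi\otimes\nabla(\xi)$, where $\nabla(\xi)$ is the costandard module (\cite{FvdK}, Proposition 28).
\item[(G3)] Let $R$ be a finitely generated $\gxg$-algebra over a Noetherian ring. Then the algebra $R^{\bU}$ is finitely generated, and each $\Ext^i(\Delta,R)$ is a finitely generated $R^{\gxg}$-module (\cite{FvdK}; \cite{vdK}, Section 10).
\end{enumerate}

\begin{lemma}\label{iso}
Let $M\to M'$ be a morphism of $\gxg$-modules which is bijective on $\bU$-invariants. If $M$ is good, the morphism is bijective.
\end{lemma}

\begin{proof}
The kernel has no $\bU$-invariants, so it is zero. The $\bU$-invariants of the cokernel lift to $M'$, since $M$ is good. Hence the cokernel is zero too.
\end{proof}

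\subsection{The basic construction}

For $\lambda\in\Lambda^+$, let $O_\lambda\subset\bZ[G]$ consist of the functions that are, over $\bQ$, sums of matrix coefficients of the $V_\mu$ with $\mu\le\lambda$. Then $O_\lambda O_\mu\subseteq O_{\lambda+\mu}$. We recall the integral Peter--Weyl filtration (\cite{Ja} II.4.20, \cite{Lu} Chapter 29). There is a basis $\bigsqcup_\mu\mathcal B_\mu$ of $\bZ[G]$ such that $O_\lambda$ is spanned by the $\mathcal B_\mu$ with $\mu\le\lambda$, and $E_\lambda=O_\lambda/\sum_{\mu<\lambda}O_\mu$ is the costandard $\gxg$-module of weight $(\lambda,\lambda)$. Its $\bU$-invariants are spanned by the class of the function $d_\lambda(u^-tu)=\lambda(t)$.

For $\varphi\in O_\lambda$, write $\varphi|_T=\sum\varphi_\chi e^\chi$. The weights $\chi$ that can occur are those of $V_\lambda$, that is, those with $\chi^+\le\lambda$. Each such $e^\chi$ is the restriction of a conjugate of $d_{\chi^+}$.

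For a root algebra $F$, put
$$
R(F)=\Big(\bigoplus_{\lambda}F_\lambda\otimes O_\lambda\Big)\Big/
\big\langle f\otimes\varphi-\ell_{\lambda\mu}f\otimes\varphi\ \big\vert\ \mu\le\lambda,\ f\in F_\lambda,\ \varphi\in O_\mu\big\rangle .
$$
The relations span an ideal, so $X(F)=\Spec R(F)$ is a $\gxg$-scheme. Replacing each $O_\lambda$ by its restriction to $T$ gives the ring $L(F)=\bigoplus F_{\chi^+}e^\chi$ with product \eqref{eq:L}. Thus $Y(F)=\Spec L(F)$ is a closed $WT$-stable subscheme of $X(F)^{\diag T}$.

As a module, $R(F)$ makes sense for any graded group $F$ with transitive maps $\ell_{\lambda\mu}$. The basis above identifies it with $\bigoplus_\mu F_\mu\otimes\bZ\mathcal B_\mu$. So the functor $R$ is exact, preserves flatness and commutes with base change.

\begin{lemma}\label{basic}
The module $R(F)$ is good, and $f\mapsto f\otimes d_\lambda$ identifies $F$ with $R(F)^{\bU}$. If the algebra $F$ is finitely generated over a subring of $F_0$, then so is $R(F)$.
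\end{lemma}

\begin{proof}
Filtering by $\hgt\lambda$ gives the graded algebra $\bigoplus F_\lambda\otimes E_\lambda$. Each summand is good, with $\bU$-invariants $F_\lambda$. This proves the first assertion. The second follows from the surjectivity of the products $E_\lambda\otimes E_\mu\to E_{\lambda+\mu}$ (\cite{Ja} II.14.20).
\end{proof}

\subsection{Types and big cells}

Let $\tau=(\tau_\alpha)$ be elements of a ring. The formulas $x_{\pm\beta}(s)\mapsto x_{\pm\beta}(\tau^\beta s)$, $\beta>0$, define endomorphisms $c_\tau$ of the groups $U$ and $U^-$. Indeed, for invertible $\tau_\alpha$ they are conjugations by elements of the adjoint torus. We say that a $\diag T$-fixed point $z$ of a $\gxg$-scheme, with values in that ring, has \emph{type} $(\tau,\tau')$ if
$$
uz=z\,c_\tau(u),\qquad zu^-=c_{\tau'}(u^-)\,z\qquad(u\in U,\ u^-\in U^-).
$$

Let $D$ be a $\Lambda$-graded ring with elements $\tau_\alpha,\tau'_\alpha\in D_{-\alpha}$. Its dominant part $D^+$ is a root algebra, with $\ell_{\lambda\mu}=\tau^{\lambda-\mu}$. Let $\cA(D,\tau,\tau')$ be the $\gxg$-algebra of functions $r$ on $G\times\Spec D\times G$ such that
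\begin{gather*}
r(g_1t,z,g_2)=r(g_1,tz,g_2)=r(g_1,z,tg_2),\\
r(g_1u,z,g_2)=r(g_1,z,c_\tau(u)g_2),\qquad r(g_1,z,u^-g_2)=r(g_1c_{\tau'}(u^-),z,g_2).
\end{gather*}
A $T$-equivariant morphism $z:\Spec D\to X^{\diag T}$ of type $(\tau,\tau')$ gives an equivariant homomorphism $\cO(X)\to\cA(D,\tau,\tau')$, $r\mapsto r(g_1zg_2)$. For $\varphi\in O_\lambda$, put
$$
p_{\lambda,\tau}(\varphi)=\sum_\chi\varphi_\chi\,\tau^{\lambda-\chi}.
$$

\begin{lemma}\label{induced}
Evaluation at $(1,z,1)$ embeds $\cA(D,\tau,\tau')^{\bU}$ into $D^+$. If $\tau=\tau'$, then
$$
f\otimes\varphi\longmapsto f(z)\,p_{\lambda,\tau(z)}\big(\varphi(g_1\,\cdot\,g_2)\big)
$$
is an isomorphism $R(D^+)\to\cA(D,\tau,\tau)$.
\end{lemma}

\begin{proof}
Let $r$ be $\bU$-invariant, with $r(1,z,1)=0$. On the open subset of $U\times\Spec D\times U^-$ where $c_\tau(u)u^-=u_1^-tu_1$ lies in the big cell, we have
$$
r(u,z,u^-)=r(1,z,u_1^-tu_1)=r(c_{\tau'}(u_1^-),z,tu_1)=r(1,tz,1)=0 .
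$$
This subset contains $1\times\Spec D\times1$, so it is schematically dense. Hence $r$ vanishes when $g_1,g_2\in U^-TU$, and $r=0$. The image of evaluation lies in $D^+$ by (G1).

If $\tau_\alpha=\alpha(a)^{-1}$ for some $a\in T$, then $p_{\lambda,\tau}(\varphi)=\varphi(a)/\lambda(a)$, and $a$ has type $(\tau,\tau)$. The conditions on $U$ and $U^-$ follow for all $\tau$, being polynomial identities. The conditions on $T$, and compatibility with products and relations, are immediate. The resulting map is bijective on $\bU$-invariants by the first assertion. Now apply Lemma \ref{iso}.
\end{proof}

Let $F$ be a $\Lambda^+$-graded ring, $h\in F_\nu$, and $J=\{\alpha\in\Pi\mid\langle\nu,\ca\rangle=0\}$. We call $h$ \emph{admissible} if all weights of $F_h=F[1/h]$ are orthogonal to $J$.

\begin{lemma}\label{cell}
Let $F$ be a root algebra and let $h$ be admissible.
\begin{enumerate}
\item There are $\tau_\alpha\in(F_h)_{-\alpha}$ such that $\ell_{\lambda\mu}f=\tau^{\lambda-\mu}f$ in $F_h$ for all $f\in F_\lambda$.
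\item The morphism $z:\Spec F_h\to X(F)$ given by $f\otimes\varphi\mapsto f\,p_{\lambda,\tau}(\varphi)$ has type $(\tau,\tau)$ and factors through $Y(F)$. It is unchanged if the $\tau_\alpha$, $\alpha\in J$, are given arbitrary values. It is fixed by $[L_J,L_J]$ on either side.
\item The map $U_J^-\times\Spec F_h\times U_J\to X(F)_h$, $(u^-,z,u)\mapsto u^-zu$, is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\tau_\alpha=\ell_{2\nu,2\nu-\alpha}(h^2)/h^2$ for $\alpha\notin J$, and $\tau_\alpha=0$ for $\alpha\in J$. If $\mu=\lambda-\alpha$ with $\alpha\notin J$, the formula follows by lowering $fh^2$ in two ways. In general, write $\lambda-\mu=\beta+\beta'$ with $\beta$ supported on $\Pi-J$ and $\beta'$ on $J$. After multiplying $f$ by a power of $h$, we can pass from $\lambda$ to $\lambda-\beta$ through dominant weights, one simple root at a time. Thus $\ell_{\lambda,\lambda-\beta}f=\tau^\beta f$. If $\beta'\ne0$, one of $\lambda-\beta$ and $\mu$ is not orthogonal to $J$. Then $\ell_{\lambda\mu}f=0$ in $F_h$, as required.

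(2) The first assertion follows from Lemma \ref{induced} and the definition of $p_{\lambda,\tau}$. Next, $\tau_\beta=0$ unless $\beta$ lies in the set $J'$ of simple roots orthogonal to $J$, and $f=0$ in $F_h$ unless $\lambda\perp J$. For such $\lambda$, the weights $\chi$ of $V_\lambda$ with $\lambda-\chi$ supported on $J\cup J'$ are those of a simple $L_{J\cup J'}$-module on which $[L_J,L_J]$ acts trivially. So $\lambda-\chi$ is supported on $J'$, and the $\tau_\alpha$, $\alpha\in J$, do not occur in $fp_{\lambda,\tau}$. Hence, for $\alpha\in J$, the identities \eqref{eq:simple} hold for every value of $\tau_\alpha=\tau'_\alpha$. It follows that $U_{\pm\alpha}$ fix $z$ on both sides.

(3) Let $v_\nu$ be a highest weight vector of the Weyl module of $G$. For $\varphi(g)=\langle\eta,gv_\nu\rangle$, the function $h\otimes\varphi$ pulls back to $h\,\langle\eta,u^-v_\nu\rangle$. The functions $\langle\eta,u^-v_\nu\rangle$ generate $\bZ[U_J^-]$, since $\nu$ is very ample on $G/P_J$ (\cite{Ja} II.8.5). The same holds for $U_J$, so the comorphism is surjective. By (2), its kernel is stable under $B^-\times B$. It meets $R(F)_h^{\bU}=F_h$ trivially, so it is zero.
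\end{proof}

\section{Stable reductive varieties in any characteristic}

In this section, we work over an algebraically closed field $k$.

\subsection{Stable toric varieties}

\begin{lemma}\label{toric}
Let $L$ be a reduced, finitely generated $\Lambda$-graded algebra with $L_0=k$. The following conditions are equivalent:
\begin{enumerate}
\item $\Spec L$ is a stable toric variety.
\item There are finitely many orbits, the stabilizers are tori, and Swan's condition holds for homogeneous elements.
\item $\dim L_{n\chi}=\dim L_\chi$ for all $\chi\in\Lambda$ and $n\ge1$.
\end{enumerate}
In that case, each $L_\chi$ has a basis whose distinct elements have product zero, and the quotient of $L$ by any homogeneous prime is $k[\Lambda\cap C]$ for a rational polyhedral cone $C$.
\end{lemma}

\begin{proof}
Each condition implies that the irreducible components are multiplicity-free. For (3), note that two independent elements of weight $\chi$ in a domain give $n+1$ independent elements of weight $n\chi$. So there are finitely many orbits, and for $\chi\ne0$ the scheme $\operatorname{Proj}\bigoplus_{n\ge0}L_{n\chi}$ is a finite set, of $m$ points say. Evaluation at points of the affine cone embeds the $L_{n\chi}$, $n\ge1$, into $k^m$, compatibly with products. For some $n=d$, the embedding is bijective. Let $(e_i)$ be the standard basis of $k^m$.

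(1)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(3) Let $f\in L_{d\chi}$ correspond to $e_i$. The character group of a closed orbit in $\Spec L_f$ is saturated and contains $d\chi$, hence $\chi$. So $(L_f)_\chi\ne0$, and $e_i\in L_{n\chi}$ for some $n\equiv1\bmod d$. Thus the semigroup $\{n\mid e_i\in L_{n\chi}\}$ contains all large integers. By Swan's condition, it contains $n$ whenever it contains $2n$ and $3n$. So it contains every $n\ge1$.

(3)$\Rightarrow$(1) Now $L_{n\chi}=k^m$ for all $n\ge 1$. This gives the basis, and Swan's condition for homogeneous elements. Also, every element of $L_{n\chi}$ has an $n$-th root in $L_\chi$. So the weight monoid of each orbit closure is saturated in $\Lambda$, and the stabilizers are tori.

Suppose that the seminormalization $L'$ differs from $L$, and let $\mathfrak c$ be the conductor, a homogeneous ideal. It is not radical in $L'$: otherwise $L$ and $L'$ would agree at a minimal prime of $\mathfrak c$. So its radical is not contained in $L$. A suitable power $a$ of a homogeneous element of this radical satisfies $a\notin L$ and $a^2,a^3\in L$, a contradiction.
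\end{proof}

\subsection{Orbits}

Let $\Lambda'\subseteq\Lambda$ be a saturated subgroup generated by dominant weights, and let $K\subseteq\Pi\cap\Lambda'$. Let $T'$ be the subtorus where $\Lambda'$ is trivial, and let $J$ be the set of simple roots orthogonal to $\Lambda'$. Put $I=J\cup K$, $H_J=[L_J,L_J]T'$, and
$$
H=(U_IH_J\times U_I^-H_J)\diag L_K .
$$
We call $\cO=(\gxg)/H$ a \emph{standard orbit}, and denote its base point by $z$. It fibers over $G/P_I\times G/P_I^-$. The fiber is the reductive group $L_I/H_J$, with maximal torus $T/T'$ and root system $\Phi_K$. Hence the open $B^-\times B$-orbit of $\cO$ is $U_J^-\times Tz\times U_J$, and
\begin{equation}\label{eq:dim}
\dim\cO=\operatorname{rank}\Lambda'+|\Phi-\Phi_J| .
\end{equation}
Here $Tz=\Spec D$ with $D=k[\Lambda']$. The inclusion $Tz\to\cO$ has type $(\tau,\tau)$, where $\tau_\alpha=e^{-\alpha}$ for $\alpha\in K$ and $\tau_\alpha=0$ otherwise.

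\begin{proposition}\label{orbits}
All orbits in a stable reductive variety are standard. For a standard orbit $\cO$:
\begin{enumerate}
\item $k[\cO]=R(D^+)$.
\item The set $\cO^{\diag T}$ is the $WT$-orbit of $z$.
\item If a point $z'\in\cO$ has some type $(\sigma,\sigma)$, then for all $f\in D_\lambda$ and $\varphi\in O_\lambda$,
$$
(f\otimes\varphi)(g_1z'g_2)=f(z')\,p_{\lambda,\sigma}\big(\varphi(g_1\,\cdot\,g_2)\big).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cO$ be an orbit in a stable reductive variety, or a standard orbit. Let $z\in\cO^{\diag T}$, with stabilizer $H$. The centralizer $H\cap(T\times T)$ of $\diag T$ in $H$ is smooth and connected. So it is a maximal torus of $H$, of the form $(T'\times1)\diag T$ for a subtorus $T'$. Let $\Lambda'$ be the character group of $T/T'$.

By the conjugacy of maximal tori in $H$, every $\diag T$-fixed point is $n_1zn_2^{-1}$ for some $n_1,n_2\in N$, and the classes of $n_1,n_2$ in $W$ must agree on $\Lambda'$. For the base point of a standard orbit, this means that they differ by an element of the Weyl group of $L_J$, which proves (2). In general, it shows that $\cO^{\diag T}$ is a finite union of $T$-orbits. So we may choose $z$ with $B^-zB$ open.

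For a root $\beta$, the group $H_\beta=H\cap(U_\beta\times U_\beta)$ is smooth and connected, and its Lie algebra is the $\beta$-weight space of $\Lie H$. (Apply \cite{CGP}, Proposition 2.1.8, to the centralizer in $H$ of the subtorus of $\diag T$ killed by $\beta$.) Being stable under homotheties, $H_\beta$ is a vector subspace of $k^2$. It follows that the intersections of $H$ with $B^-\times B$, $G\times1$ and $1\times G$ are smooth, since the Lie algebra of each is spanned by tangent vectors to tori and lines contained in it. In particular, $\Lie H+\Lie(B^-\times B)=\Lie(\gxg)$. So the two projections of $H$ are parabolic subgroups $P_1\supseteq B$ and $P_2\supseteq B^-$.

Write $H\cap(G\times1)=N_1\times1$ and $H\cap(1\times G)=1\times N_2$. Then $N_i\cap T=T'$, and $H$ is the preimage of the graph of an isomorphism $P_1/N_1\to P_2/N_2$ that is the identity on $T/T'$. Let $\Psi$ be the set of non-zero weights of $T$ in the Lie algebra of this quotient. If $\beta\in\Psi$, then $s_\beta$ is represented in $P_1$ or in $P_2$, according to the sign of $\beta$. So $\Psi=-\Psi$, and $N_i$ contains the unipotent radical of $P_i$. Thus $\Psi=\Phi_K$ for some $K\subseteq\Pi$, and $P_i$ has Levi subgroup $L_{J_i\cup K}$, where $J_i\perp K$ and $[L_{J_i},L_{J_i}]\subseteq N_i$.

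We have $J_i\perp\Lambda'$, and $K\subset\Lambda'$ because $T'\times1$ normalizes each $H_\alpha$. Conversely, let $\alpha\in\Pi$ be orthogonal to $\Lambda'$. Then $\alpha\notin K$, so $N_i$ contains the image of a Borel subgroup of the corresponding $SL_2$. Since $\cO$ is quasi-affine, $N_i$ contains the image of that $SL_2$. Hence $J_1=J_2=J$.

The identity components of $N_1$ and $N_2$ are now $U_IH_J$ and $U_I^-H_J$. Their component groups are central in $L_I/H_J$, hence contained in $T/T'$, hence trivial. An automorphism of $L_I/H_J$ that fixes $T/T'$ pointwise is conjugation by an element of $T$. So $H$ has the required form after moving $z$ in $Tz$. Finally, by quasi-affineness, each $e^\chi$, $\chi\in\Lambda'$, is a quotient of regular $B^-\times B$-eigenfunctions. Thus $\Lambda'$ is generated by dominant weights.

(1) Pull-back embeds $k[\cO]$ into $\cA(D,\tau,\tau)=R(D^+)$. Apply Lemma \ref{cell} to $h=e^\nu$, with $\nu$ in the relative interior of the cone spanned by $\Lambda'\cap\Lambda^+$. It shows that $H$ fixes the point $1\in\Spec D\subset X(D^+)$. So all elements of $R(D^+)$ are functions on $\cO$.

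(3) The existence of a type implies that the orbit map of $B^-\times B$ at $z'$ has surjective differential. So $z'$ lies in the open $B^-\times B$-orbit, and hence in $Tz$. Then $\sigma_\alpha=\tau_\alpha(z')$ for $\alpha\notin J$. The other $\sigma_\alpha$ do not matter, by Lemma \ref{cell}(2).
\end{proof}

\begin{lemma}\label{arcs}
Let $\cO$ be a standard orbit in an affine $\gxg$-variety $X$, and let $x\in X(k[[\varpi]])$ have its generic point in $\cO$. After a finite extension of $k[[\varpi]]$, one has $x=g_1z'g_2$ with $g_i\in G(k[[\varpi]])$ and $z'\in X(k[[\varpi]])$. Here $z'$ has its generic point in $Tz$, and has type $(\sigma,\sigma)$ with $\sigma_\alpha=\tau_\alpha(z')\in k[[\varpi]]$.
\end{lemma}

\begin{proof}
After a finite extension, $x\in G(k((\varpi)))\,z\,G(k((\varpi)))$. The group $H$ contains $(U_K\times U_K^-)\diag L_K$. Apply the Iwasawa decompositions for $P_K$ and $P_K^-$, and then the Cartan--Iwahori decomposition for $L_K$. This gives $z'=\gamma(\varpi)z$ for a one-parameter subgroup $\gamma$ of $T$ with $\langle\alpha,\gamma\rangle\le0$ for all $\alpha\in K$.
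\end{proof}

\subsection{Classification}

\begin{theorem}\label{field}
The stable reductive varieties over $k$ are exactly the $X(F)$, where $F$ is a root algebra and $\Spec F$ is a stable toric variety. The reduced fixed point set of $\diag T$ in $X(F)$ is $Y(F)$, and it is a stable toric variety.
\end{theorem}

\begin{proof}
Let $X$ be a stable reductive variety, and $F=k[X]^{\bU}$. By Proposition \ref{orbits}, $F$ is $\Lambda^+$-graded. Moreover, for $f\in F_\lambda$ and $\varphi\in O_\lambda$, there is a function $r:X(k)\to k$ which equals $f|_{\cO}\otimes\varphi$ on every orbit $\cO$.

We claim that $r$ is regular. By Lemma \ref{arcs} and Proposition \ref{orbits}(3), the value of $r$ at the generic point of any arc lies in $k[[\varpi]]$, and specializes to its value at the closed point. So the union of the graphs of the $r|_{\cO}$ is closed in $X\times\mathbb P^1$. It maps finitely and bijectively onto $X$, with a section over each orbit. By seminormality, this map is an isomorphism, which proves the claim.

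Taking $\varphi=d_\mu$ shows that $F$ is a root subalgebra of $\prod_{\cO}k[\cO]^{\bU}$. We obtain a homomorphism $R(F)\to k[X]$, which is bijective by Lemma \ref{iso}. The algebra $F$ is finitely generated and reduced, and $F_0=k$. It inherits Swan's condition from $k[X]$, by the uniqueness of $a$. Hence $L(F)$ is reduced and satisfies Swan's condition for homogeneous elements. By Proposition \ref{orbits}(2), it satisfies condition (2) of Lemma \ref{toric}. So $L(F)$, and hence $F$, satisfies condition (3).

Conversely, let $F$ be a root algebra with $\Spec F$ stable toric, and let $X=X(F)$. Then $X$ is connected and of finite type. It is reduced, because its nilradical has no $\bU$-invariants.

Let $\mathfrak q\subset F$ be a homogeneous prime, stable under the $\ell_{\lambda\mu}$. Then $F/\mathfrak q=k[\Lambda\cap C]$. A monomial $h$ with weight in the relative interior of $C$ is admissible, and $(F/\mathfrak q)_h=k[\Lambda']$, where $\Lambda'$ is generated by $\Lambda\cap C$. After rescaling the monomials, each $\tau_\alpha$ is $e^{-\alpha}$ or $0$. So $R(F/\mathfrak q)\subseteq k[\cO_{\mathfrak q}]$ for a standard orbit $\cO_{\mathfrak q}$. By Lemma \ref{cell}(3), $\cO_{\mathfrak q}$ is a dense open orbit of the closed subvariety $X(F/\mathfrak q)\subseteq X$, and it contains $X(F/\mathfrak q)_h$.

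Each minimal prime $\mathfrak p$ of $F$ is the annihilator of a homogeneous element, so it is stable under the $\ell_{\lambda\mu}$. As $R$ is exact, the $X(F/\mathfrak p)$ cover $X$. By Lemma \ref{arcs}, every orbit of $X$ therefore contains a point $z_0$ such that
$$
(f\otimes\varphi)(z_0)=f(z_0)\,p_{\lambda,\sigma}(\varphi)
$$
for some $\sigma\in k^\Pi$. The homogeneous $f$ with $f(z_0)=0$ span a prime $\mathfrak q$. The formula shows that $\mathfrak q$ is stable and that $z_0\in X(F/\mathfrak q)_h$. So every orbit is one of the finitely many $\cO_{\mathfrak q}$, and conditions (2)--(4) of Definition \ref{def:srv} hold. The base points lie in the reduced scheme $Y(F)$. Thus $Y(F)$ is the reduced fixed point set. It is stable toric by Lemma \ref{toric}.

Finally, the seminormalization $X'\to X$ is an isomorphism on each orbit. So $X'$ is a stable reductive variety, say $X(F')$. The map $Y(F')\to Y(F)$ is finite and bijective with trivial residue field extensions, hence an isomorphism. Therefore $F'=F$, and $X'=X$ by Lemma \ref{iso}.
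\end{proof}

\section{Families}

Our statements are local on the base. So we take $S=\Spec A$, a family $X=\Spec R$ of stable reductive varieties, $F=R^{\bU}$ and $Z=\Spec F$.

\subsection{General remarks}

We will use three standard facts.
\begin{enumerate}
\item[(F1)] A map of flat $A$-modules which is injective (resp.\ bijective) on all fibers is injective with flat cokernel (resp.\ bijective). To see this, tensor with $A/\mathfrak p\subseteq k(\mathfrak p)$, and filter finite modules by such quotients.
\item[(F2)] If $A$ is reduced, an element of a flat module that vanishes in all fibers is zero.
\item[(F3)] A non-zero element $\delta$ of a flat, finitely generated $A$-algebra remains non-zero after some base change to an Artin local ring with algebraically closed residue field $k$. This follows from Krull's intersection theorem and a flat extension of the residue field. If $\delta$ vanishes on the closed fiber, we may pass to a quotient where $\delta=\eps\bar\delta$, with $\eps\ne0$ killed by the maximal ideal and $\bar\delta$ a non-zero function on the closed fiber.
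\end{enumerate}

\begin{lemma}\label{basechange}
The module $R$ is good, and $F$ commutes with base change. The scheme $Z$ is a family of dominant stable toric varieties, $F_0=A$, and each $F_\lambda$ is projective of finite rank.
\end{lemma}

\begin{proof}
Fix a Weyl module $\Delta$, and put $e^i(M)=\Ext^i(\Delta,R\otimes_AM)$. Since $R$ is flat, these functors have long exact sequences. They commute with direct limits.

We show that $e^1=0$. By Noetherian induction, it is enough to treat $M=A/\mathfrak p$, assuming that $e^1$ vanishes on its proper quotients. Then every non-zero $a\in A/\mathfrak p$ acts surjectively on $e^1(M)$. On the other hand, $e^1(M)$ is a torsion module, since the fiber at $\mathfrak p$ is good by Theorem \ref{field}. By (G3), it is killed by a single $a\ne0$. So it is zero.

Hence $e^0$ is exact, and $e^0(M)=e^0(A)\otimes_AM$. Thus $F$ is flat and commutes with base change. The other assertions follow from Theorem \ref{field}, (F1) and (G3).
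\end{proof}

The open set $Z^\circ$ is the union of the $Z_h$ with $h$ admissible. Indeed, these lie in $Z^\circ$. Conversely, given a point of $Z^\circ$, choose for each $\alpha$ a homogeneous element that does not vanish at this point and either lies in $I_\alpha$ or kills $I_\alpha$. The product of these elements is admissible.

\subsection{Local structure}

\begin{proposition}\label{local}
The map $X^{\diag T}\to Z$ is an isomorphism over $Z^\circ$; let $z$ be its inverse. For $h$ admissible, the map $U_J^-\times Z_h\times U_J\to X_h$ is an isomorphism. The section $z$ has type $(\tau,\tau')$ for unique functions $\tau_\alpha,\tau'_\alpha$ of weight $-\alpha$ on $Z^\circ$, and these satisfy \eqref{eq:rel}.
\end{proposition}

\begin{proof}
The first two assertions hold on the geometric fibers, by Theorem \ref{field} and Lemma \ref{cell}. By the fiberwise criterion, $X_h\to Z_h$ is smooth. The fixed point scheme of the torus $\diag T$ is then smooth over $Z_h$ (\cite{CGP}, Proposition A.8.10). In particular, it is flat over $S$, and both assertions follow from (F1).

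Let $\alpha\in\Pi$, and let $s$ be a formal variable. Then $x_\alpha(s)z$ is a point of $X_h$ with values in $F_h[[s]]$. It is equivariant for $\diag T$, where $s$ has weight $\alpha$ and $F_h$ has weight $0$. The root coordinates of $U_J^-$ and $U_J$ have the corresponding roots as weights, and the only root in $\mathbb N\alpha$ is $\alpha$. Hence $x_\alpha(s)z=zx_\alpha(\tau_\alpha s)$, where $\tau_\alpha=0$ if $\alpha\in J$. The other identity in \eqref{eq:simple} is obtained in the same way. Both are identities of polynomials in $s$. By $T$-equivariance, $\tau_\alpha$ and $\tau'_\alpha$ have weight $-\alpha$. They are clearly unique for $\alpha\notin J$, and $(F_h)_{-\alpha}=0$ for $\alpha\in J$.

The condition $uz=zc_\tau(u)$ defines a closed subgroup scheme of $U\times Z_h$ that contains the simple root subgroups. For a reduced word of the longest element of $W$, the product map $U_{\alpha_1}\times\dots\times U_{\alpha_n}\to U$ is dominant over every field, hence schematically dominant over every base. So the subgroup is all of $U\times Z_h$. The same holds for $U^-$. Thus $z$ has type $(\tau,\tau')$.

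For \eqref{eq:rel}, we may assume that $\alpha\notin J$, and we drop the index $\alpha$ from $\tau$ and $\tau'$. In $SL_2$ one has
$$
x_\alpha(s)x_{-\alpha}(r)=x_{-\alpha}\Big(\frac r{1+rs}\Big)\,\ca(1+rs)\,x_\alpha\Big(\frac s{1+rs}\Big).
$$
Put $q=1+\tau rs$ and $q'=1+\tau'rs$. Computing $(x_\alpha(s)z)x_{-\alpha}(r)$ and $x_\alpha(s)(zx_{-\alpha}(r))$, we get
\begin{equation}\label{eq:comm}
x_{-\alpha}(\tau'r/q)\cdot\ca(q)z\cdot x_\alpha(\tau s/q)=x_{-\alpha}(\tau'r/q')\cdot\ca(q')z\cdot x_\alpha(\tau s/q').
\end{equation}
The equality of the three components is equivalent to \eqref{eq:rel}.
\end{proof}

\subsection{The toric correspondence}

Choose admissible $h_1,\dots,h_m$ such that the $Z_{h_i}$ cover $Z^\circ$. Put
$$
\tilde D=\prod_iF_{h_i},\qquad Q=\tilde D^+ .
$$
By (F1), $F\subseteq Q$ and $Q/F$ is flat. The section $z$ defines a homomorphism $\iota:R\to\cA(\tilde D,\tau,\tau')$. It is injective, being so on $\bU$-invariants. If $\tau=\tau'$, its target is $R(Q)$. Consider the conditions
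\begin{equation}\label{eq:std}
\text{(i) }\tau=\tau';\qquad\text{(ii) $F$ is a root subalgebra of $Q$};\qquad\text{(iii) }\iota(R)\subseteq R(F).
\end{equation}
If they hold, then $X=X(F)$ by Lemmas \ref{iso} and \ref{basechange}.

\begin{proposition}\label{key}
If $X$ has a toric part $Y$, then $Y$ is unique and \eqref{eq:std} holds.
\end{proposition}

\begin{proof}
By (F1) and Theorem \ref{field}, we have $Y\cap X_h=z(Z_h)$ for $h$ admissible, and the $W$-translates of $z(Z^\circ)$ form a schematically dense open subset of $Y$. So $Y$ is unique. For the same reason, $F_\mu\to\cO(Y)_\mu$ is bijective for $\mu\in\Lambda^+$. In particular:
\begin{equation}\label{eq:res}
\text{for $r\in R$, the components of dominant weight of $r(z)\in\tilde D$ lie in $F$.}
\end{equation}

(i) Fix $\alpha\in\Pi$, and put $\delta=\tau_\alpha-\tau'_\alpha$. Let $f\in F_\lambda$ have $\alpha$-degree $n\ge2$. We first show that $\delta f\in F$, and that $\delta f=0$ if $n=2$.

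Let $a:U^-\to\mathbb G_a$ and $b:U\to\mathbb G_a$ be the homomorphisms given by the coordinates of $-\alpha$ and $\alpha$. The functions $e^\lambda$, $ae^\lambda$, $be^\lambda$, $abe^\lambda$ on $U^-TU$ span a $B^-\times B$-module. Its weights are pairs of dominant weights, taken from $\{\lambda,\lambda-\alpha\}$. For such a pair $\xi$, Kempf's vanishing theorem gives $\Ext^1_{B^-\times B}(\xi,R)=\Ext^1(\Delta(\xi),R)=0$. So $e^\lambda\mapsto f$ extends to a morphism from this module to $R$. Let $r_1,r_2,v$ be the images of $ae^\lambda$, $be^\lambda$, $abe^\lambda$.

The $\bU$-invariant functions on $X_h$ have weights of the form $(\chi,\chi)$. Hence, on $X_h$, we have $r_1=r_2=0$ if $\alpha\in J$, and otherwise
$$
r_1=fa,\qquad r_2=fb,\qquad v=g+fab,\quad\text{with }g\in(F_h)_{\lambda-\alpha}.
$$
In both cases $r_1(zx_{-\alpha}(s))=s\tau'_\alpha f$ and $r_2(x_\alpha(s)z)=s\tau_\alpha f$. Differentiating and using \eqref{eq:res}, we get $\delta f\in F$.

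Now let $n=2$ and $\alpha\notin J$. Let $w\in N$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Write $(a,z,b)$ for $y=x_{-\alpha}(a)\,z\,x_\alpha(b)$. For $a$, respectively $b$, invertible, a computation in $SL_2$ and \eqref{eq:simple} give
$$
wy=(-1/a,\ \ca(a)z,\ b+\tau_\alpha/a),\qquad yw^{-1}=(a+\tau'_\alpha/b,\ \ca(b)z,\ -1/b).
$$
Since $g$ and $\tau_\alpha f$ have $\alpha$-degree $0$, we obtain successively
$$
v(wy)=g-\tau_\alpha f-fab,\qquad v(wyw^{-1})=g-\delta f+fab .
$$
These are polynomial identities in $a,b$. So $v(wzw^{-1})=v(z)-\delta f$. But $v$ agrees on $Y$ with an element of $F_{\lambda-\alpha}$. The latter is a highest weight vector of $\alpha$-degree $0$, so it is invariant under $w$ on both sides. Hence $\delta f=0$.

Suppose that $\delta\ne0$. Since $\delta^2=0$, it vanishes on the fibers. By (F3), we may assume that $\delta=\eps\bar\delta$, where $\bar\delta$ is a non-zero element of the reduced ring $\tilde D\otimes k$. As $Q/F$ is flat, $\bar\delta$ maps the elements of $F\otimes k$ of $\alpha$-degree $\ge2$ into $F\otimes k$. It kills those of $\alpha$-degree $2$, and also those of $\alpha$-degree $1$, by \eqref{eq:rel}. Choose $i$ with $\bar\delta\ne0$ on $Z_{h_i}$; then $h_i$ has positive $\alpha$-degree. The elements $\bar\delta^{\,j}h_i^2$, $j\ge0$, are all non-zero. Yet one of them lies in $F\otimes k$ and has $\alpha$-degree $1$ or $2$. This is a contradiction.

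(ii) Let $f\in F_\lambda$. Let $V$ be the Weyl module of $G$ over $\bZ$ with highest weight vector $v_\lambda$. Put $\varphi_{\eta,v}(g)=\langle\eta,gv\rangle$ for $\eta\in V^*$ and $v\in V$. By (G2), there is $r\in R$ such that
$$
\iota(r)\equiv f\otimes\varphi_{\eta,v_\lambda}\quad\text{modulo }\sum_{\hgt\mu<\hgt\lambda}Q_\mu\otimes O_\mu .
$$
This sum has no non-zero vector of right weight $\lambda$. Taking components of that weight, we get $f\otimes\varphi_{\eta,v_\lambda}\in\iota(R)$. Since $v_\lambda$ generates $V$, all $f\otimes\varphi_{\eta,v}$ lie in $\iota(R)$. For a dominant $\mu\le\lambda$, choose $v$ of weight $\mu$ and $\eta$ with $\langle\eta,v\rangle=1$. Then $f\otimes\varphi_{\eta,v}$ takes the value $\tau^{\lambda-\mu}f$ at $z$. This lies in $F$, by \eqref{eq:res}.

(iii) Suppose that $\iota(R)$ has non-zero image in $R(Q)/R(F)=R(Q/F)$. This image contains a non-zero $\bU$-invariant weight vector. So $\iota(r)=q\otimes d_\mu+r'$ for some $r\in R$, $r'\in R(F)$ and $q\in Q_\mu-F_\mu$. Evaluate at $z$ and take components of weight $\mu$. By \eqref{eq:res} and (ii), we get $q\in F_\mu$, a contradiction.
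\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\Spec F$ be a family of dominant stable toric varieties with a root structure. By Lemma \ref{basic} and Theorem \ref{field}, $X(F)$ is a family of stable reductive varieties with toric part $Y(F)$. By Proposition \ref{key}, every family with a toric part arises in this way.

The functions $\tau$ of Lemma \ref{cell} and of Proposition \ref{local} coincide for $X(F)$, and they determine the root structure. So an isomorphism $X(F)\to X(F')$ induces an isomorphism of root algebras. It is determined by the latter, because $\iota$ is functorial and injective. This proves (2) and (3).

Conditions \eqref{eq:std} assert, one after the other, that certain elements of the flat modules $\tilde D$, $Q/F$ and $R(Q/F)$ vanish. They hold on the geometric fibers, by Theorem \ref{field}. If $A$ is reduced, they hold over $A$ by (F2). This proves (1).
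\end{proof}

\subsection{Some consequences}

The other parts of the correspondence of \cite{AB04} now extend to families.

\begin{corollary}
Let $X$ be a family with toric part $Y$. Then $Y/W\to X//\diag G$ is an isomorphism. In each geometric fiber, every $\gxg$-orbit meets $Y$ in a single $WT$-orbit.
\end{corollary}

\begin{proof}
Let $c_\lambda\in O_\lambda$ be the character of $V_\lambda$. We have $(F_\lambda\otimes E_\lambda)^{\diag G}=F_\lambda\otimes c_\lambda$, by the universal property of Weyl modules. So $R(F)^{\diag G}=\bigoplus F_\lambda\otimes c_\lambda$. The restriction of $f\otimes c_\lambda$ to $Y$ is $\sum_{\chi\in W\lambda}fe^\chi$ plus orbit sums for smaller weights. This proves the first assertion. The second is Proposition \ref{orbits}(2).
\end{proof}

\begin{corollary}
Every stable reductive variety in characteristic $p$ lifts to a family over the ring of Witt vectors.
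\end{corollary}

\begin{proof}
Embed $F$ into $\prod F/\mathfrak p=\prod k[\Lambda\cap C_{\mathfrak p}]$, where $\mathfrak p$ runs over the minimal primes. We may assume that the $\ell_{\lambda\mu}$ send monomials to monomials or to zero. Take the bases of Lemma \ref{toric}. In each weight, at most one basis element has a non-zero coordinate at $\mathfrak p$. So, coordinate by coordinate, the formulas for products and for the $\ell_{\lambda\mu}$ involve no sums. They remain true when all scalars are replaced by their Teichm\"uller lifts. This gives a free root subalgebra of the product of the monoid algebras over the Witt vectors, with reduction $F$. It is finitely generated by Nakayama's lemma in each weight. Its generic fiber is stable toric by Lemma \ref{toric}(3).
\end{proof}

We can also say when the $W$-action remembers the root structure. Call an irreducible component of a geometric fiber of $Z$ \emph{even} if its weight lattice $\Lambda'$ contains a simple root $\alpha$ with $\langle\Lambda',\ca\rangle=2\bZ$.

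\begin{corollary}
Let $X,X'$ be families with toric parts $Y,Y'$ and without even components. Then every $WT$-isomorphism $Y\to Y'$ extends to a unique $\gxg$-isomorphism $X\to X'$.
\end{corollary}

\begin{proof}
We must show that two root structures on $F$ with the same product \eqref{eq:L} are equal. Let $\tau,\tilde\tau$ be their functions, and let $f\in F_\lambda$ have $\alpha$-degree $n$. Restricting $fe^{s_\alpha\lambda}$ to $Z^\circ\subseteq Y$ gives $\tau_\alpha^nf=\tilde\tau_\alpha^nf$. On a component of a fiber, either $\alpha\notin\Lambda'$ and both functions vanish, or the $\alpha$-degrees that occur have greatest common divisor $1$. So $\tau=\tilde\tau$ on the fibers.

If $\tau_\alpha\ne\tilde\tau_\alpha$, we may assume by (F3) that $\tau_\alpha-\tilde\tau_\alpha=\eps\bar\delta$. Then $\bar\delta$ maps the elements of $F\otimes k$ of $\alpha$-degree $\ge2$ into $F\otimes k$, and kills those of $\alpha$-degree $1$. Take a component on which $\bar\delta\neq0$, and an $f$ of odd $\alpha$-degree that is non-zero on it. Some $\bar\delta^{\,j}f$ lies in $F\otimes k$ and has $\alpha$-degree $1$. Since $\bar\delta^{\,j+1}f\ne0$, this is a contradiction.
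\end{proof}

\section{Families over non-reduced bases}

\subsection{Hartogs fibers}

\begin{lemma}\label{hartogs}
A stable reductive variety $X$ is Hartogs in either of the following cases:
\begin{enumerate}
\item $X$ satisfies $S_2$.
\item $F$ is multiplicity-free, with weight set $\Lambda\cap C$ for a convex cone $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be a function on $Z^\circ$ of dominant weight $\lambda$.

(1) By the proof of Theorem \ref{field}, the lattice $\Lambda'$ of an orbit is generated by the weights of the elements of $F$ that do not vanish on it. So $\Lambda'$ decreases and $J$ increases on passing to an orbit in the closure. By \eqref{eq:dim}, $J$ does not change in codimension one. Since $X$ is connected in codimension one \cite{Ha}, all orbits of codimension $\le1$ have the same $J$, and all weights of $F$ are orthogonal to $J$. Hence each of these orbits meets some $X_h$ with $h$ admissible. The pull-back of $q$ is regular on these $X_h$. It is regular on the open orbits by Proposition \ref{orbits}(1). So it is regular in codimension one, and hence on $X$.

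(2) The cones $\sigma$ of the components $Z_\sigma$ form a subdivision of $C$ (see \cite{Al}, Section 2.3). A facet of $\sigma$ either lies in a wall of the Weyl chamber that does not contain $C$, or corresponds to an orbit in $Z^\circ$. So if $q|_{Z_\sigma}\ne0$, then $\lambda$ satisfies all inequalities defining $\sigma$. Thus $q=0$ if $\lambda\notin C$. Otherwise, after subtracting an element of $F_\lambda$, we may assume that $q$ vanishes on one $Z_\sigma$ with $\lambda\in\sigma$. By convexity, any two cones containing $\lambda$ are joined through common facets containing $\lambda$. The orbits of these facets lie in $Z^\circ$. Hence $q=0$.
\end{proof}

To prove Theorem \ref{B}, we must construct families with $\tau\ne\tau'$.

\begin{proposition}\label{twisted}
Let $D$ be a $\Lambda$-graded ring, and let $\tau_\alpha,\tau'_\alpha\in D_{-\alpha}$ satisfy \eqref{eq:rel}. Then $\cA=\cA(D,\tau,\tau')$ is good, and $\cA^{\bU}=D^+$.
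\end{proposition}

\begin{proof}
The group $B$ acts on $\Spec D\times U$ by $tu_1\cdot(z,u)=(tz,c_{\tau(z)}(u_1)u)$. This induces a left action of the formal group of $G$ on $U^-\times\Spec D\times U$:
$$
g\cdot(u^-,z,u)=(u_1^-,tz,c_{\tau(z)}(u_1)u),\quad\text{where }gu^-=u_1^-tu_1 .
$$
Define a right action symmetrically, using $\tau'$. We claim that the two commute. The left action commutes with right multiplication by $B$, and the right action with left multiplication by $B^-$. The algebras $\Dist(U)$ and $\Dist(U^-)$ are generated by those of the simple root subgroups. So it is enough to consider $x_\alpha(s)$ and $x_{-\beta}(r)$, with $\alpha,\beta\in\Pi$. Since $x_\alpha(s)u^-\in B^-U_\alpha$ and $ux_{-\beta}(r)\in U_{-\beta}B$, it is enough to do so at the points $(1,z,1)$. There the claim is clear for $\alpha\ne\beta$. For $\alpha=\beta$ it is \eqref{eq:comm}, which follows from \eqref{eq:rel}.

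Thus $\Omega=D\otimes\bZ[U^-\times U]$ is a module over $\cU=\Dist(\gxg)$, with a compatible grading by the weights of $T\times T$. We work in the category of such graded modules. Restriction $\cA\to\Omega$ is $\cU$-linear. Conversely, let $M$ be a $\gxg$-module with a $\cU$-linear map $M\to\Omega$. Evaluation at $(1,z,1)$ gives a map $\rho:M\to D$. Applying $\rho$ to the translates of $m\in M$ gives a function on $G\times\Spec D\times G$. It lies in $\cA$, because the conditions on $U$ and $U^-$ can be checked on their formal groups. We obtain a $\gxg$-morphism $M\to\cA$. If $M\to\Omega$ came from a morphism $M\to\cA$, we recover that morphism.

Let $\Sigma\subset\Lambda$ be a finite union of sets $\{\chi\mid\chi\le\chi_0\}$. Since $\tau$ and $\tau'$ lower weights,
$$
\Omega_\Sigma=\bigoplus_{\chi\in\Sigma}D_\chi\otimes\bZ[U^-\times U]
$$
is a submodule. It has a descending filtration, finite in each weight, with quotients $\Omega(\chi)=D_\chi\otimes\bZ[U^-\times U]$. The action on $\Omega(\chi)$ is given by the above formulas with $\tau=\tau'=0$. So $\Omega(\chi)$ consists of the $D_\chi$-valued sections, over the big cell of $G/B\times B^-\backslash G$, of the line bundle defined by $\chi$ on both factors. It is coinduced from the corresponding $B\times B^-$-module $D_\chi$. Hence, for any Weyl module $\Delta$,
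$$
\Ext^1_{\cU}(\Delta,\Omega(\chi))\subseteq\Ext^1_{B\times B^-}(\Delta,D_\chi).
$$

We claim that the right-hand side is zero. It is computed by a complex of finitely generated free abelian groups, tensored with $D_\chi$. So we may replace $D_\chi$ by a field. By the K\"unneth formula, it is then a sum of two terms. Each is the product of a $\Hom$ for one factor of $\gxg$ and an $\Ext^1$ for the other. If $\chi$ is not dominant, the $\Hom$ is zero. If $\chi$ is dominant, the $\Ext^1$ is zero, by Kempf's theorem and \cite{Ja} II.4.13. This proves the claim. Lifting a splitting step by step along the filtration, we get $\Ext^1_{\cU}(\Delta,\Omega_\Sigma)=0$.

Any extension of $\Delta$ by $\cA$ comes from an extension $M$ of $\Delta$ by a finitely generated submodule $M'\subseteq\cA$. The map $M'\to\Omega$ lands in some $\Omega_\Sigma$, so it extends to $M$. Hence the inclusion $M'\to\cA$ extends to $M$, and $\cA$ is good. Finally, let $f\in D_\lambda$ with $\lambda$ dominant. Then $f$ defines a map $\Delta(\lambda,\lambda)\to D_\lambda\otimes E_\lambda\subseteq\Omega(\lambda)$, which lifts to $\Omega_{\{\chi\le\lambda\}}$. This yields an element of $\cA^{\bU}$ with value $f$ at $(1,z,1)$. We conclude by Lemma \ref{induced}.
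\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $Z$ have Hartogs fibers, and put $D=\cO(Z^\circ)$. The \v Cech differential $Q/F\to\prod_{i,j}F_{h_ih_j}$ is a map of flat modules which is injective on the fibers. So it is injective, that is, $D^+=F$.

For a family $X$ with data $(Z,\tau,\tau')$, the section $z$ gives a morphism $\Spec D\to X$, since $X$ is affine. The resulting map $R\to\cA(D,\tau,\tau')$ is bijective on $\bU$-invariants by Lemma \ref{induced}, hence bijective. So our functor is fully faithful.

Conversely, given $(Z,\tau,\tau')$, put $R=\cA(D,\tau,\tau')$. The relations \eqref{eq:rel} for $F$ imply those for $D$. By Proposition \ref{twisted} and (G2), the associated graded algebra of $R$ is $\bigoplus F_\lambda\otimes E_\lambda$. So $R$ is flat and finitely generated. Moreover, each geometric fiber $R\otimes k$ is good, with $\bU$-invariants $F\otimes k$. Evaluation at $(1,z,1)$ gives a section over $Z^\circ$ of type $(\tau,\tau')$. On a geometric fiber we have $\tau=\tau'$, since $(\tau_\alpha-\tau'_\alpha)^2=0$. We thus get a map
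$$
R\otimes k\to\cA(\cO(Z^\circ_k),\tau,\tau)=R(F\otimes k).
$$
It is bijective by Lemma \ref{iso}. By Theorem \ref{field}, $\Spec R$ is a family of stable reductive varieties, and it has the given data.

If $\tau=\tau'$, then $R=R(F)$ has a toric part. The converse is Proposition \ref{key}.

Finally, we show that $2(\tau_\alpha-\tau'_\alpha)=0$. By (F3), we may assume that $A$ is Artin local with algebraically closed residue field. It is enough to work on those $Z_h$ whose closed fiber is a single orbit, with lattice $\Lambda'$, since their union is schematically dense. If $\alpha\notin\Lambda'$, then $(F_h)_{-\alpha}=0$. Otherwise $F_h$ contains a unit of weight $\alpha$, and we apply \eqref{eq:rel}.
\end{proof}

In particular, we obtain the moduli of irreducible reductive varieties over $\bZ$. Let $C$ be a rational polyhedral cone in the dominant chamber, and let $\Lambda'$ be the group generated by $\Lambda\cap C$. Consider the inequalities $v\ge0$ that define those facets of $C$ which are not cut out by walls of the chamber. Let $K(C)$ be the set of $\alpha\in\Pi\cap\Lambda'$ such that $v(\alpha)\le0$ for all these $v$. For $\alpha\in K(C)$, write $\langle\Lambda',\ca\rangle=n_\alpha\bZ$, with $n_\alpha\in\{1,2\}$.

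\begin{corollary}\label{vinberg}
The families $X\to S$ equipped with a graded isomorphism $F\simeq\cO_S[\Lambda\cap C]$ have the fine moduli space
$$
\prod_{\alpha\in K(C)}\Spec\bZ[a,a']\big/\big(a^2-aa',\ a'^2-aa',\ n_\alpha(a-a')\big).
$$
Every family with geometrically irreducible fibers and weight cone $C$ is, Zariski locally, a pull-back of the universal family.
\end{corollary}

\begin{proof}
The functions of weight $-\alpha$ on $Z^\circ$ are the multiples of $e^{-\alpha}$ if $\alpha\in K(C)$, and are zero otherwise. So the first assertion follows from Theorem \ref{B} and Lemma \ref{hartogs}. If the fibers are irreducible, the products $F_\lambda\otimes F_\mu\to F_{\lambda+\mu}$, for $\lambda,\mu\in\Lambda\cap C$, are isomorphisms of line bundles. They define a torsor under a split torus, which is Zariski locally trivial.
\end{proof}

Over the reduced subscheme $\mathbb A^{K(C)}$, the universal family is an integral model of the Vinberg family of \cite{AB04}. If some $n_\alpha=2$, the moduli space has embedded components in characteristic $2$. For example, take $G=PGL_2$ and $C$ the whole chamber. The point $(a,a')=(\eps,0)$, over the dual numbers in characteristic $2$, is a family with irreducible fiber and no toric part.

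\subsection{Characteristic zero}

\begin{proof}[Proof of Theorem \ref{C}]
Applying \eqref{eq:rel} to an admissible $h$ shows that $\tau=\tau'$. We have $R(Q)=\bigoplus Q_\lambda\otimes\operatorname{End}V_\lambda$, with product
$$
(f\otimes\varphi)(g\otimes\psi)=\sum_\nu\tau^{\lambda+\mu-\nu}fg\otimes(\varphi\psi)_\nu .
$$
Here $(\varphi\psi)_\nu$ is the component of $\varphi\psi\in\bQ[G]$ in $\operatorname{End}V_\nu$. It is non-zero for some $\varphi,\psi$ exactly when $V_\nu$ occurs in $V_\lambda\otimes V_\mu$. By complete reducibility, $\iota(R)=\bigoplus F_\lambda\otimes\operatorname{End}V_\lambda$. This gives \eqref{eq:LR} and full faithfulness.

Conversely, let $(Z,\tau)$ satisfy \eqref{eq:LR}. Then $R=\bigoplus F_\lambda\otimes\operatorname{End}V_\lambda$ is a flat subalgebra of $R(Q)$. It is finitely generated as in Lemma \ref{basic}, and $\Spec R\to Z$ has a section of type $(\tau,\tau)$ over $Z^\circ$. For each geometric fiber, the quotient by $\bU$ is a stable toric variety. So the fiber is reduced and connected, and it is seminormal by \cite{AB04}, Lemma 2.1. It is diagonal with bounded multiplicities, so it satisfies conditions (3) and (4) of Definition \ref{def:srv}, by \cite{AB04}, Proposition 2.7. Its irreducible components are multiplicity-free with saturated weight sets, by Lemma \ref{toric}. So its stabilizers are connected, by \cite{AB04}, Proposition 2.4.
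\end{proof}

\subsection{Examples}

\begin{example}\label{ex:W}
\emph{The $W$-action cannot replace the root structure.} Let $k=\mathbb C$. The variety $X=G=PGL_2$ has no non-trivial equivariant automorphism. But $X^{\diag T}=T$ has the $WT$-automorphism $e^\alpha\mapsto-e^\alpha$.

Next let $G=GL_2$, so that $\Lambda=\bZ^2$ and $\alpha=(1,-1)$. Let $Y_\pm$ be the toric varieties of the half-planes $\pm(x_1+x_2)\ge0$, with their natural $W$-actions. Glue them along their closed orbits by $e^\alpha\mapsto-e^\alpha$. The result $Y$ is a multiplicity-free stable toric variety with an action of $WT$. Each of its components is the toric part of a reductive monoid, but $Y$ is not a toric part.

Indeed, let $g$ have weight $\alpha$ and let $f$ have $\alpha$-degree $1$. In any $Y(F)$, formula \eqref{eq:L} gives $g\cdot s_\alpha(f)=c\,f$, where the scalar $c=\ell_{\alpha0}(g)$ does not depend on $f$. On $Y$, take $g=(e^\alpha,-e^\alpha)$. Then $c=1$ for $f=e^{(1,0)}$, and $c=-1$ for $f=e^{(0,-1)}$.
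\end{example}

\begin{example}
\emph{A family in characteristic zero without toric part.} Let $G=PGL_2\times\mathbb G_m$ and $A=\mathbb C[\eps]/(\eps^2)$. Let $F=A[f,y]/(fy)$, where $f$ has weight $\alpha$ and the weight of $y$ generates the character group of $\mathbb G_m$. Then $Z^\circ=Z_f\sqcup Z_y$. Put $\tau=\eps/f$ on $Z_f$ and $\tau=0$ on $Z_y$. Condition \eqref{eq:LR} holds, because $\tau^2=0$ and $\tau f^n\in F$ for $n\ge2$. So Theorem \ref{C} gives a family. It has no toric part, since $\tau f=(\eps,0)$ is not in $F_0$.
\end{example}

\begin{example}\label{ex:p}
\emph{In each characteristic $p>0$, the data $(Z,\tau,\tau')$ need not determine the family.} Let $G=PGL_p\times\mathbb G_m$, with highest root $\theta$, and let $A=k[\eps]/(\eps^2)$. The Weyl module of weight $\theta$ is $\mathfrak{sl}_p$, which contains the identity matrix. So there is a non-zero invariant linear form $\rho$ on $E_\theta\otimes k$. Put $R_1=\bigoplus_{n\ge0}E_{n\theta}\otimes A$. For $c\in k$, the map $\sum r_n\mapsto r_0+c\,\eps\rho(r_1)$ is an invariant homomorphism $\xi_c:R_1\to A$. With $y$ as in the previous example, let
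$$
R^c=\{(r,g)\in R_1\times A[y]\mid\xi_c(r)=g(0)\}.
$$
This algebra is flat over $A$. Its closed fiber is $R(k[f,y]/(fy))$, where $f$ has weight $\theta$ and $\ell_{\lambda\mu}=0$ for $\mu<\lambda$. So $\Spec R^c$ is a family of stable reductive varieties. For all $c$, it has $F=A[f,y]/(fy)$ and $\tau=\tau'=0$.

For $c=0$, the family is constant and has a toric part. For $c=1$, choose $r\in E_\theta\otimes k$ of weight $0$ with $\rho(r)=1$. The function $(r,\eps)$ is $0$ on $z(Z_f)$ and $\eps$ on $z(Z_y)$. By \eqref{eq:res}, this family has no toric part. So the two families are not isomorphic.
\end{example}

\end{document}
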